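\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}

\title{Sequential monitoring of clinical trials\\ under arbitrary response-adaptive designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Group sequential boundaries are computed from Brownian motion. Zhu and Hu (2010) proved that the sequential Wald statistics have this limit under the doubly adaptive biased coin design, and conjectured that the fraction of patients enrolled is the right information time for most response-adaptive designs. We settle the question by a necessary and sufficient condition on the design. We then construct a weighted statistic that converges to Brownian motion under \emph{every} design, under both the null and the alternative hypothesis. It needs only second moments, has no tuning parameter and does not use the allocation probabilities. It is asymptotically equivalent to the Wald statistic under every design that satisfies the condition and whose smaller group has a nonrandom order of size. Finally, for exponential families, we show that the Wald statistics themselves are asymptotically Brownian in observed information time under every design, on average over the nuisance parameters. An example shows that the averaging cannot be removed.
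\end{abstract}

\section{Introduction}

A clinical trial can use its accumulating responses in two ways. Sequential monitoring uses them to decide when to stop [Jennison and Turnbull (2000)], and response-adaptive randomization uses them to decide how to treat the next patient [Thompson (1933), Hu and Rosenberger (2006)]. The standard stopping boundaries assume that the interim statistics behave like a Brownian motion, and adaptive allocation can destroy this behavior. This paper determines when it does so, and shows how to monitor the trial in any case.

Robbins and Siegmund (1974) obtained a Brownian motion in observed information time for normal responses with known variance and translation invariant allocation rules. Jennison and Turnbull (2001) developed the group sequential version. For general responses, Zhu and Hu (2010) proved a Brownian limit for the Wald statistics under the doubly adaptive biased coin design (DBCD) of Hu and Zhang (2004). Their information time is the fraction of patients enrolled, and in their Remark 2.2 they conjectured that the same is true of most response-adaptive procedures.

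Later work has treated further families of designs. Zhu and Hu (2012) considered urn models, and Zhang (2026) gave Gaussian approximations for efficient multi-treatment biased coin designs. Yang, Yan and Jiang (2026) obtained a Brownian limit in information time for an urn bandit whose allocation proportions may have random or vanishing limits, as in May and Flournoy (2009). These are all sufficient conditions, as is the stability condition of Lai and Wei (1982) used in the bandit literature. Under rules such as Thompson sampling the allocation keeps fluctuating when the treatments are equal, and the usual statistics have nonnormal limits [Kuang and Wager (2024), van den Akker, Werker and Zhou (2025)].

Several methods restore normality by giving each response a weight that is fixed before the response is seen, as in the variance spending of Fisher (1998). Hadad et al.\ (2021) and van den Akker, Werker and Zhou (2025) need known allocation probabilities that are not too small. Deshpande et al.\ (2018) need a regularization parameter matched to the design, and Zhang, Janson and Murphy (2020) need batches. Robertson and Wason (2019) give an exact final test for normal responses with known variance, relative to an auxiliary design. Imbens et al.\ (2026) allow any sampling rule when the means are compared with a known threshold. Confidence sequences [Howard et al.\ (2021)] also allow any rule, but use their own, wider boundaries.

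For a general design there is no limiting allocation around which to expand. The group sizes may depend on the responses to first order, and the unknown common response level then enters the test statistic as a drift. We isolate this drift and obtain three results.
\begin{enumerate}
\item[(i)] The Brownian limit of Zhu and Hu holds if and only if the final statistic is asymptotically normal and each group grows in proportion to the number of patients enrolled. The first requirement follows from the second unless the smaller group has a random order of size (Theorem \ref{t1}).
\item[(ii)] One weighted statistic has the Brownian limit under every design and at every parameter value. Under the proportional designs just described, it loses no efficiency (Theorem \ref{t2}).
\item[(iii)] In exponential families the result of Robbins and Siegmund holds asymptotically for every design, after averaging over the nuisance parameters (Theorem \ref{t3}). Averaging and integrating by parts are ideas from the very weak expansions of Woodroofe (1989). Here the treatment difference is held fixed and the whole process is treated.
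\end{enumerate}

Section \ref{s2} contains the framework, the theorems and examples showing what cannot be improved. Section \ref{s3} concludes, and the proofs are in the Appendix.

\section{Sequential monitoring under a general design}\label{s2}

\subsection{Notation and framework}

For $j=1,2$, let $X_{j,1},X_{j,2},\ldots$ be i.i.d.\ vectors in $\mathbb R^d$ with mean $\theta_j$. The $m$th patient who receives treatment $j$ has response $X_{j,m}$. A random element $\mathcal U$ holds all the randomization, and $\mathcal U$ and the two sequences are independent. This is equivalent in law to giving each patient a pair of potential responses [Melfi and Page (2000)]. Let $\F_k$ be generated by $\mathcal U$ and the first $k$ observed responses.

A \emph{design} is any sequence of assignments $J_i\in\{1,2\}$ such that $J_i$ is $\F_{i-1}$-measurable. Write
\[
T_i=1\{J_i=1\},\qquad N_j(k)=\sum_{i\le k}1\{J_i=j\},\qquad N_*(k)=\min\{N_1(k),N_2(k)\}.
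\]
By convention the sequence is infinite and uses both treatments infinitely often. A trial of finite length is put in this form by imagining that the treatments alternate after it ends. Limits are taken as $n\to\infty$. Both the design and the response distributions may depend on $n$, so local alternatives are included.

The parameter of interest is $\Delta=h(\theta_1)-h(\theta_2)$, and $H_0$ states that $\Delta=0$. Put
\[
\hat\theta_j(m)=\frac{\theta_{0,j}+\sum_{l\le m}X_{j,l}}{m+1},\qquad
\sigma_j^2=\operatorname{Var}\{\nabla h(\theta_j)'X_{j,1}\},
\]
where $\theta_{0,j}$ is a fixed starting value. Let $\hat\sigma_j^2(m)>0$, $m\ge0$, be an estimator of $\sigma_j^2$ based on $X_{j,1},\ldots,X_{j,m}$. After $k$ patients, the estimated difference and the observed information are
\[
\hat\Delta_k=h\{\hat\theta_1(N_1(k))\}-h\{\hat\theta_2(N_2(k))\},\qquad
\hat I_k=\Bigl\{\frac{\hat\sigma_1^2(N_1(k))}{N_1(k)}+\frac{\hat\sigma_2^2(N_2(k))}{N_2(k)}\Bigr\}^{-1},
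\]
with $\hat I_k=0$ if $N_*(k)=0$. Define
\begin{equation}\label{wald}
Z_k=\hat I_k^{1/2}(\hat\Delta_k-\Delta),\qquad B_n(t)=\sqrt t\,Z_{[nt]}.
\end{equation}
Under $H_0$, $Z_k$ is the Wald statistic and $B_n$ is the process of Zhu and Hu (2010). Throughout, $W$ is a standard Brownian motion and $\Rightarrow$ denotes convergence in distribution. Convergence on $(0,1]$ means convergence in $D[\eps,1]$ for every $\eps\in(0,1)$.

\subsection{Main results}

We use the following conditions for $j=1,2$. None of them concerns the design.
\begin{enumerate}
\item[(A1)] $\|X_{j,1}\|^2$ is integrable, uniformly in $n$.
\item[(A2)] $h$ is twice continuously differentiable on an open convex set $\Theta$ that contains $\theta_{0,j}$ and whose closure contains the responses. The mean $\theta_j$ stays in a compact subset of $\Theta$, and $\sigma_j^2$ is bounded away from zero.
\item[(A3)] The supremum of $|\log\{\hat\sigma_j^2(m)/\sigma_j^2\}|$ over $m\ge0$ is $O_P(1)$, and its supremum over $m\ge m_n$ is $o_P(1)$ whenever $m_n\to\infty$.
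\end{enumerate}
For fixed response distributions, (A1) asks for a finite second moment, and (A3) holds for every positive, strongly consistent estimator.

We name three properties that a design may have. It is \emph{proportional} if, in probability,
\begin{equation}\label{prop}
N_j(n)\to\infty\quad\text{and}\quad \frac{N_j([nt])}{N_j(n)}\to t,\qquad 0<t\le1,\ j=1,2.
\end{equation}
It \emph{has scale} $\kappa$, where $\kappa=\kappa_n\to\infty$ is nonrandom, if $N_*(n)/\kappa$ and $\kappa/N_*(n)$ are both $O_P(1)$. It is \emph{nondegenerate} if $n/N_*([nt])=O_P(1)$ for every $t\in(0,1]$, and it then has scale $n$. Condition (\ref{prop}) allows $N_1(n)/n$ to be random, to tend to zero, or to have no limit.

\begin{theorem}\label{t1}
Assume \textup{(A1)--(A3)} and let the design be arbitrary.
\begin{enumerate}
\item[\textup{(i)}] $B_n\Rightarrow W$ on $(0,1]$ if and only if the design is proportional and $Z_n\Rightarrow N(0,1)$.
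\item[\textup{(ii)}] If the design has a scale, then $B_n\Rightarrow W$ on $(0,1]$ if and only if the design is proportional.
\item[\textup{(iii)}] If the design is nondegenerate, then the finite-dimensional distributions of $B_n$ converge to those of $W$ if and only if the design is proportional.
\item[\textup{(iv)}] If the design and the distributions do not depend on $n$, and $N_1(k)/k$ converges almost surely to a possibly random limit in $(0,1)$, then $B_n\Rightarrow W$ in $D[0,1]$.
\end{enumerate}
\end{theorem}

Part (iii) characterizes the asymptotic canonical joint distribution of Jennison and Turnbull (2000), with time measured by enrollment. Part (iv) covers the DBCD, the design of Hu, Zhang and He (2009), and all urn designs with interior limits. Sufficiency rests on familiar martingale arguments, and the main content of the theorem is necessity.

\begin{remark}\label{r1}
The centering in (\ref{wald}) is random, and under a fixed alternative it must be. Theorem 2.1(ii) of Zhu and Hu (2010) subtracts a nonrandom drift $\sqrt n\mu t$ instead. Take normal responses with a common variance $\sigma^2$, estimated by the two sample variances, and the DBCD with target $1/2$. Then $\mu=\Delta/(2\sigma)$, and the delta method gives
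\[
\hat I_n^{1/2}\hat\Delta_n-\sqrt n\mu
=Z_n-\frac{\mu\sqrt n}{4}\sum_{j=1}^2\Bigl(\frac{\hat\sigma_j^2}{\sigma^2}-1\Bigr)+o_P(1)\Rightarrow N\Bigl(0,1+\frac{\mu^2}2\Bigr).
\]
So that part of their theorem should be read as a statement about local alternatives.
\end{remark}

We now construct a statistic that needs no condition on the design. The construction changes the analysis only, and the assignments are left as they are.

\medskip
\noindent\emph{Matched weights.} Let $A_j$ be the number of \emph{places} created so far for treatment $j$, initially zero. Suppose that patient $i$ is assigned to treatment $j$ and finds no free place, that is, $N_j(i)>A_j$. Then open a new \emph{stage} as follows.
\begin{enumerate}
\item[(1)] For $l=1,2$, create $m_l=\lceil\{3N_l(i)-A_l\}/2\rceil$ places for treatment $l$, and add $m_l$ to $A_l$.
\item[(2)] Compute $\iota=(\hat\sigma_1^2/m_1+\hat\sigma_2^2/m_2)^{-1}$ from the first $i-1$ responses, with $\iota=0$ if $m_1m_2=0$. Give each new place for treatment $l$ the weight $\iota/m_l$.
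\end{enumerate}
The $m$th patient on treatment $j$ takes the $m$th place for that treatment. Call its weight $u_{j,m}$. Laying the weights end to end gives this patient the interval
\[
L_{j,m}=\Bigl(\sum_{l<m}u_{j,l},\ \sum_{l\le m}u_{j,l}\Bigr].
\]
Define a step function $y_j$ by letting it equal, on $L_{j,m}$,
\[
Y_{j,m}=h\{\hat\theta_j(m-1)\}+\nabla h\{\hat\theta_j(m-1)\}'\{X_{j,m}-\hat\theta_j(m-1)\}.
\]
When two means are compared, $Y_{j,m}$ is just the response. Finally, put
\begin{equation}\label{match}
M(s)=\int_0^s\{y_1(x)-y_2(x)\}\,dx,\qquad V_k=\min_{j}\sum_{m\le N_j(k)}u_{j,m}.
\end{equation}
After $k$ responses, $M(s)$ is known for all $s\le V_k$. We call $V_k$ the \emph{matched information}.

The two treatments have the same total weight in $M(s)$, so the common response level cancels exactly. Every weight is fixed before its response is seen. Rule (1) moves $A_l$ halfway towards $3N_l$, which lets the weights follow the allocation and forget early imbalances.

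\begin{theorem}\label{t2}
Assume \textup{(A1)--(A3)} and let $\kappa=\kappa_n\to\infty$ be nonrandom.
\begin{enumerate}
\item[\textup{(i)}] For every design, $V_k\to\infty$ as $k\to\infty$, and
\[
\kappa^{-1/2}M(\kappa s)-\sqrt\kappa\,\Delta s\Rightarrow W(s)\qquad\text{in }D[0,\infty).
\]
\item[\textup{(ii)}] For every proportional design with scale $\kappa$,
\[
\max_{k\le n}|V_k-\hat I_k|=o_P(\kappa),\qquad
\max_{k\le n}\bigl|M(V_k)-\Delta V_k-\hat I_k(\hat\Delta_k-\Delta)\bigr|=o_P(\sqrt\kappa).
\]
\item[\textup{(iii)}] For every nondegenerate design, $n/V_n=O_P(1)$.
\end{enumerate}
\end{theorem}

Part (i) gives both conclusions of Zhu and Hu (2010), including the nonrandom drift under fixed alternatives, for all designs. By part (ii) and Theorem \ref{t1}(ii), the new statistic agrees with the Wald statistic whenever the design has a scale and the Wald process is Brownian. By part (iii), the matched information has the full order $n$ under nondegenerate designs even when proportionality fails.

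To monitor a trial, fix information levels $0<\kappa s_1<\cdots<\kappa s_K$. Take critical values $c_1,\ldots,c_K$ from any level $\alpha$ group sequential test, for example from a spending function. As soon as $V_k\ge\kappa s_r$, reject $H_0$ if $|M(\kappa s_r)|\ge c_r\sqrt{\kappa s_r}$. Because the design in Theorem \ref{t2} may change with $n$, under $H_0$ we have
\[
\sup_{\text{designs}}|P(\text{reject }H_0)-\alpha|\to0.
\]
If $\sqrt\kappa\Delta\to\delta$, the power converges to that of the same boundaries for $W(s)+\delta s$, again uniformly over designs. Ending the trial before the last level is reached can only lower the probability of rejection.

\begin{remark}
Theorem \ref{t2}(i) applies to any two arms of a trial with more treatments, whatever the effects of the other treatments. One includes the response sequences of the other arms in $\mathcal U$ and counts only the patients on the two arms compared.
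\end{remark}

Our last result keeps the Wald statistic and changes only the clock. For $\kappa\to\infty$, let
\[
\tau(s)=\min\{k\ge0:\hat I_k\ge\kappa s\},\qquad
\tilde B_n(s)=\kappa^{-1/2}\hat I_{\tau(s)}(\hat\Delta_{\tau(s)}-\Delta).
\]
\begin{enumerate}
\item[(A4)] $X_{j,1}$ has density $\exp\{\beta'x-\psi_j(\beta)\}$ with respect to a fixed measure $\nu_j$, where $\beta$ ranges over an open set. The covariance matrix $\Sigma_j$ is nonsingular, the mean $\theta_j$ ranges over an open set $\Theta_j\subset\Theta$, and $\nabla h\ne0$ on $\Theta_j$.
\end{enumerate}
This includes binary responses, and normal responses with unknown means and variances. Fix $\Delta$ and consider the hypersurface
\[
\mathcal H=\{\theta\in\Theta_1\times\Theta_2:h(\theta_1)-h(\theta_2)=\Delta\}.
\]

\begin{theorem}\label{t3}
Assume \textup{(A4)}, and \textup{(A2)} and \textup{(A3)} at every fixed $\theta\in\mathcal H$. Let the design be any rule that does not involve $\theta$. If $\Pi$ is a probability measure on $\mathcal H$ with a density with respect to surface measure, then
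\[
\tilde B_n\Rightarrow W\quad\text{in }D[0,\infty)\qquad\text{under }P_\Pi=\int P_\theta\,\Pi(d\theta).
\]
Moreover, outside a subset of $\mathcal H$ of surface measure zero, if $\tilde B_n$ converges in distribution under $P_\theta$, then its limit is $W$.
\end{theorem}

For instance, take binary responses, any allocation rule, and looks at fixed levels of observed information. The type I error rate of the usual boundaries, averaged over any interval of common success probabilities, tends to $\alpha$.

\subsection{Examples}

\begin{example}[Allocation driven by the evidence]
Under $H_0$, give patient $k+1$ treatment 1 with probability $g(Z_k)$, where $g$ is continuous and strictly increasing. The normal distribution function $g=\Phi$ gives the large sample form of Thompson's rule. If $B_n\Rightarrow W$ held, then on $[1/2,1]$ we would have
\[
n^{-1}\{N_1([nt])-N_1([n/2])\}\Rightarrow\int_{1/2}^t g\{W(s)/\sqrt s\}\,ds.
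\]
The limit is almost surely not linear in $t$, which contradicts (\ref{prop}). By Theorem \ref{t1}, the Brownian limit of Zhu and Hu fails for every such $g$. Theorems \ref{t2}(i) and \ref{t3} still apply.
\end{example}

In the next two examples the responses are $N(\mu,1)$ on both treatments, $h(x)=x$ and $\hat\sigma_j^2\equiv1$.

\begin{example}[A proportional design without the Brownian limit]
Let $\mu=0$. Give treatment 1 until the first $m$ with $\sum_{l\le m}X_{1,l}\ge\ell_n\sqrt m$. By the law of the iterated logarithm, integers $\ell_n\to\infty$ can be chosen so slowly that $\ell_nm=o_P(n)$. Spread $\ell_nm$ more assignments to treatment 1 evenly over the rest of the trial, and give treatment 2 to all other patients. The design is proportional, but $Z_n\ge\ell_n/\sqrt{1+\ell_n}-O_P(1)\to\infty$. Hence normality cannot be dropped from Theorem \ref{t1}(i), nor the scale from Theorem \ref{t1}(ii).
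\end{example}

\begin{example}[Averaging is needed in Theorem \ref{t3}]
Let $\kappa=n$. Divide the first $2n$ patients equally, and let $\bar X$ be their mean response. With probability $\{1+\sin(\sqrt{2n}\bar X)\}/2$ give all of the next $n$ patients treatment 1, and otherwise give them all treatment 2. Then $\tau(2/3)=3n$ and $p=N_1(3n)/(3n)=1/2\pm1/6$. If $\xi_i$ is the $i$th response minus $\mu$, then $\tilde B_n(2/3)$ differs by $o_P(1)$ from $n^{-1/2}\sum_{i\le3n}(T_i-p)\xi_i$. This variable is bounded in $L^2$. With $\zeta\sim N(0,1)$, its mean is
\[
-\frac{\sqrt2}{6}E\{\zeta\sin(\sqrt{2n}\mu+\zeta)\}=-\frac{\sqrt2}{6}e^{-1/2}\cos(\sqrt{2n}\mu).
\]
There is no $\mu$ for which this tends to zero. So $\tilde B_n\Rightarrow W$ fails at every point of the null hypothesis, although it holds under every absolutely continuous mixture.
\end{example}

\section{Concluding remarks}\label{s3}

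Monitoring the Wald statistic by enrollment is justified by a Brownian limit only when the allocation is proportional. Monitoring it by observed information is justified for all designs in exponential families, but in general only on average. The statistic (\ref{match}) allows the usual boundaries for all designs and all parameter values, and the analyst does not need to know the allocation rule.

The results are asymptotic, and we have not studied finite sample accuracy. They concern boundaries specified in advance on the information scale. For designs that are not proportional we do not claim that $V_n$ is the largest attainable information, and the best choice of weights for a given design of this kind is left open.

\appendix
\section{Appendix: Proofs}

Constants $C$ do not depend on $n$ or on the design. A bound such as $O_P(\eps\kappa)$ is understood with $n\to\infty$ first, and with tail bounds that do not depend on $\eps$. A sequence of processes is $C$-tight if it is tight and all its limits are continuous.

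Let $\xi_{j,m}=\nabla h(\theta_j)'(X_{j,m}-\theta_j)$, and let $\bar\xi_j(m)$ be the average of the first $m$ of these. Write $\xi_i$ for the value belonging to the $i$th patient, and $q_i=\sigma_{J_i}^{-2}$. Given $\F_{i-1}$, $\xi_i$ has mean zero and variance $1/q_i$. Put
\[
I_k=\Bigl\{\frac{\sigma_1^2}{N_1(k)}+\frac{\sigma_2^2}{N_2(k)}\Bigr\}^{-1},\qquad
S_k=I_k\{\bar\xi_1(N_1(k))-\bar\xi_2(N_2(k))\},
\]
both zero if $N_*(k)=0$. Then $N_*(k)/C\le I_k\le CN_*(k)$ and $0\le I_k-I_{k-1}\le C$. Also put
\[
Q_k=\sum_{i\le k}q_i,\qquad p_k=\frac1{Q_k}\sum_{i\le k}q_iT_i,\qquad H_k=\sum_{i\le k}q_i\xi_i,\qquad w_k=q_k(T_k-p_k).
\]
Here $w_k$ is bounded and $\F_{k-1}$-measurable, and $H$ is a martingale with $E\max_{i\le k}H_i^2\le Ck$. Direct calculation gives
\begin{equation}\label{ident}
I_k=Q_kp_k(1-p_k)=\sum_{i\le k}q_i(T_i-p_k)^2,\qquad S_k=\sum_{i\le k}q_i(T_i-p_k)\xi_i.
\end{equation}
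Since $p_k-p_{k-1}=w_k/Q_{k-1}$ for $k\ge2$, we obtain the updating formulas of weighted least squares,
\begin{equation}\label{rec}
S_k-S_{k-1}=w_k\xi_k-w_k\frac{H_{k-1}}{Q_{k-1}},\qquad
I_k-I_{k-1}=\frac{Q_k}{Q_{k-1}}\,\frac{w_k^2}{q_k}.
\end{equation}
The term containing $H_{k-1}$ is the drift mentioned in the Introduction.

\begin{lemma}\label{l1}
Under \textup{(A1)--(A3)}, the following hold for every design.
\begin{enumerate}
\item[\textup{(a)}] $\sup_m(m+1)^{3/8}\|\hat\theta_j(m)-\theta_j\|=O_P(1)$. With probability arbitrarily close to one, all the $\hat\theta_j(m)$ lie in a fixed compact convex subset of $\Theta$.
\item[\textup{(b)}] $E\sup\{S_k^2:N_*(k)\le\bar m\}\le C\bar m$ for $\bar m\ge1$.
\item[\textup{(c)}] If $\bar m\to\infty$, then uniformly over $k$ with $N_*(k)\le\bar m$,
\[
\hat I_k=I_k+o_P(\bar m),\qquad \hat I_k(\hat\Delta_k-\Delta)=S_k+o_P(\sqrt{\bar m}).
\]
\item[\textup{(d)}] If $N_*(k_0)\to\infty$ in probability, then $Z_k=\{1+o_P(1)\}S_k/\sqrt{I_k}+o_P(1)$ uniformly over $k\ge k_0$.
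\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) follows from the H\'ajek--R\'enyi inequality, because $\sum m^{-5/4}<\infty$. It gives the second claim for large $m$. For each of the remaining $m$, use the fact that $\{(\theta_{0,j}+mx)/(m+1):x\in\bar\Theta,\|x\|\le C\}$ is a compact subset of $\Theta$. Then take the convex hull.

For (b), the supremum of $|S_k|$ is at most $C\sum_j\sup_m\min(m,\bar m)|\bar\xi_j(m)|$. Apply Doob's inequality to the martingale $m\bar\xi_j(m)$ for $m\le\bar m$, and to the reversed martingale $\bar\xi_j(m)$ for $m\ge\bar m$.

By (a) and Taylor's formula, uniformly over $k$ with $N_*(k)\ge1$,
\[
|\hat\Delta_k-\Delta-S_k/I_k|\le O_P(1)N_*(k)^{-3/4}.
\]
By (A3), $\hat I_k/I_k$ is uniformly $O_P(1)$, and it is uniformly $1+o_P(1)$ where $N_*(k)\ge m_n\to\infty$. This proves (d). Taking $m_n=\sqrt{\bar m}$ and applying (b) at the levels $\sqrt{\bar m}$ and $\bar m$ proves (c).
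\end{proof}

\begin{lemma}\label{l2}
Let $a_i$ be $\F_{i-1}$-measurable and zero after a finite stopping time, with $\sup_i|a_i|=o_P(1)$. Put $v_k=\sum_{i\le k}a_i^2/q_i$. There are processes $W_n\Rightarrow W$ in $D[0,\infty)$, constant on each interval $[v_{k-1},v_k)$, such that
\[
\sum_{i\le k}a_i\xi_i=W_n(v_k)\qquad\text{for all }k.
\]
If $a_i=0$ for $i\le k_0=k_0(n)$, then $E\{F(W_n)\mid\F_{k_0}\}\to EF(W)$ in probability for every bounded continuous $F$.
\end{lemma}

\begin{proof}
Replace $a_i$ by $n^{-1/2}$ after the stopping time, and let $W_n(s)$ be the sum up to the stopping time $\max\{k:v_k\le s\}$. The martingale functional central limit theorem [Durrett and Resnick (1978)] gives $W_n\Rightarrow W$ provided that, for each $s$, the conditional variances up to this time sum to $s+o_P(1)$ and the conditional Lindeberg sums are $o_P(1)$. The first holds because $\sup|a_i|=o_P(1)$. The second then follows from (A1). Both remain true after conditioning on events in $\F_{k_0}$ whose probabilities are bounded away from zero, and this gives the last claim.
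\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $\eps\in(0,1)$ and let $k_0=[\eps n]$.

\emph{Sufficiency in} (i). Let the design be proportional. By monotonicity,
\begin{equation}\label{eta}
\eta_n=\max_{j}\max_{k\le n}|N_j(k)/N_j(n)-k/n|=o_P(1).
\end{equation}
The next estimates are uniform over $k_0\le k\le n$. The ratios $N_j(k)/N_j(k_0)$ and $I_k/I_{k_0}$ equal $k/k_0+o_P(1)$. Hence $p_k/p_{k_0}$ and $(1-p_k)/(1-p_{k_0})$ tend to one, and
\[
|p_k-p_{k_0}|=o_P(1)\,p_{k_0}(1-p_{k_0})=o_P(I_{k_0}/n).
\]
Thus $(p_k-p_{k_0})H_k=o_P(I_{k_0}^{1/2})$, and (\ref{ident}) gives
\begin{equation}\label{lin}
S_k=S_{k_0}+\sum_{k_0<i\le k}q_i(T_i-p_{k_0})\xi_i+o_P(I_{k_0}^{1/2}).
\end{equation}
Apply Lemma \ref{l2} with $a_i=(\eps/I_{k_0})^{1/2}q_i(T_i-p_{k_0})$ for $k_0<i\le n$, and $a_i=0$ otherwise. (Here and below, take $a_i=0$ on the negligible event $I_{k_0}=0$.) By (\ref{ident}), $v_{[nt]}\to t-\eps$ uniformly in probability. Lemma \ref{l1}(d) now gives, uniformly on $[\eps,1]$,
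\begin{equation}\label{start}
B_n(t)=\{1+o_P(1)\}\{\zeta_n+W_n(t-\eps)\}+o_P(1),\qquad \zeta_n=(\eps/I_{k_0})^{1/2}S_{k_0}.
\end{equation}
The process $W_n$ is asymptotically independent of $\zeta_n$. If $Z_n\Rightarrow N(0,1)$, characteristic functions at $t=1$ show that $\zeta_n\Rightarrow N(0,\eps)$. Therefore $B_n\Rightarrow W$ on $[\eps,1]$.

\emph{Necessity in} (i). Assume $B_n\Rightarrow W$ on $(0,1]$. Then $Z_n\Rightarrow N(0,1)$. We prove (\ref{prop}) in three steps.

\emph{Step 1: both groups grow.} Suppose that, for some $t$ and $m$, $P\{N_1([nt])\le m\}$ does not tend to zero. Cut $[t/2,t]$ into $m+1$ intervals. Along a subsequence, there is a fixed one of them on which $N_1([n\,\cdot])$ is constant and at most $m$, with probability bounded away from zero. On that event the estimates for treatment 1 do not change over the interval, and $N_2\to\infty$. By Lemma \ref{l1}(a) and (A3), the oscillation of $Z_{[n\cdot]}$ over the interval is then $o_P(1)$. This is impossible, since $W(s)/\sqrt s$ is almost surely not constant there. The same argument applies to treatment 2. So $N_*(k_0)\to\infty$ in probability.

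\emph{Step 2: information grows linearly.} Let $Z_k^*=S_k/\sqrt{I_k}$. By Lemma \ref{l1}(d), $Z^*_{[nt]}\Rightarrow W(t)/\sqrt t$ on $[\eps,1]$. Apply Lemma \ref{l2} with $a_k=w_k/\sqrt{I_k}$ for $k_0<k\le n$. Since $I_{k_0}\to\infty$ and $I_k$ has bounded increments, (\ref{rec}) gives
\begin{gather}
v_k=\{1+o_P(1)\}\log(I_k/I_{k_0})\quad\text{uniformly in }k,\label{vlog}\\
Z_k^*-Z_{k-1}^*=a_k\xi_k-a_k\frac{H_{k-1}}{Q_{k-1}}-Z_{k-1}^*\Bigl(1-\sqrt{I_{k-1}/I_k}\Bigr).\label{dz}
\end{gather}
Fix $t\in(\eps,1]$, put $\ell=\log(t/\eps)$, and let $k^*$ be the largest $k\le[nt]$ with $v_k\le\ell+1$. Summed over $k_0<k\le k^*$, the absolute values of the last two terms of (\ref{dz}) total at most
\[
\Lambda_n=C(\ell+1)^{1/2}\Bigl(\sum_{k_0\le k<n}H_k^2/Q_k^2\Bigr)^{1/2}+\max_{k_0\le k\le n}|Z_k^*|\,\log(I_{k^*}/I_{k_0}).
\]
We have $\Lambda_n=O_P(1)$, by (\ref{vlog}) and because $E(H_k^2/Q_k^2)\le C/k$.

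To compare the two clocks we use the truncated variation
\[
\TV^c(x;[a,b])=\sup_{a\le t_0<\cdots<t_r\le b}\ \sum_{l=1}^r\bigl(|x(t_l)-x(t_{l-1})|-c\bigr)_+,\qquad c>0,
\]
which depends only on the values of the path and their order. By (\ref{dz}), for every $c$,
\begin{equation}\label{tv}
\bigl|\TV^c(Z^*;[k_0,k^*])-\TV^c(W_n;[0,v_{k^*}])\bigr|\le\Lambda_n.
\end{equation}
On c\`adl\`ag paths, $\TV^c$ is continuous for the uniform norm. Indeed, it is finite and convex in $c$, and $\TV^{c+2\delta}(x)\le\TV^c(y)$ whenever $\|x-y\|_\infty\le\delta$. Theorem 1 of \L ochowski and Mi\l o\'s (2013) states that, for a continuous semimartingale, $c\TV^c$ converges almost surely to the quadratic variation as $c\downarrow0$. The quadratic variation of $W(s)/\sqrt s$ on $[\eps,t]$ is $\ell$. Hence, if $c_n\downarrow0$ slowly enough, then in probability
\[
c_n\TV^{c_n}(Z^*;[k_0,[nt]])\to\ell,\qquad c_n\TV^{c_n}(W_n;[0,s])\to s.
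\]
The second limit holds for all rational $s$, and so uniformly on bounded intervals by monotonicity. Now (\ref{tv}) yields
\[
v_{k^*}=c_n\TV^{c_n}(Z^*;[k_0,k^*])+o_P(1)\le\ell+o_P(1).
\]
The increments of $v$ are uniformly $o_P(1)$, so $k^*=[nt]$ with probability tending to one. The last display then gives $v_{[nt]}\to\ell$. By (\ref{vlog}) and monotonicity, $I_{[nt]}/I_{k_0}\to t/\eps$ uniformly on $[\eps,1]$, in probability.

\emph{Step 3: the allocation ratio is constant.} Let $x_k=\log\{N_1(k)/N_2(k)\}$. Then $\log(k/I_k)=f(x_k)$, where
\[
f(x)=\log\{\sigma_1^2(1+e^{-x})+\sigma_2^2(1+e^x)\}.
\]
By Step 2, the oscillation of $f(x_k)$ over $k_0\le k\le n$ is $o_P(1)$. The function $f$ is strictly convex, and $f'(x)\to\pm1$ as $x\to\pm\infty$. Its oscillation over intervals of any given length is therefore bounded away from zero, uniformly over our range of $\sigma_1,\sigma_2$. By Step 1, the increments of $x_k$ are uniformly $o_P(1)$. It follows that the oscillation of $x_k$ is $o_P(1)$. Since $\log\{N_j(k)/k\}$ is a Lipschitz function of $x_k$ and $\eps$ is arbitrary, (\ref{prop}) holds.

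\emph{Part} (ii). Let the design be proportional with scale $\kappa$. Then $N_*(k_0)=O_P(\eps\kappa)$, and Lemma \ref{l1}(b) gives
\begin{equation}\label{early}
\max_{k\le k_0}|S_k|=O_P(\sqrt{\eps\kappa}).
\end{equation}
Also $\eps/I_{k_0}=O_P(1/\kappa)$, so $\zeta_n=O_P(\sqrt\eps)$. Letting $\eps\downarrow0$ in (\ref{start}) gives $Z_n\Rightarrow N(0,1)$, and (i) applies.

\emph{Part} (iii). The processes $N_j([nt])/n$ are $C$-tight. By Donsker's theorem, so are the processes $n^{-1/2}\sum_{m\le N_j([nt])}\xi_{j,m}$. For a nondegenerate design, Lemma \ref{l1}(d) then shows that $B_n$ is $C$-tight on $[\eps,1]$. Finite-dimensional convergence is thus equivalent to convergence on $(0,1]$, and (ii) applies.

\emph{Part} (iv). Convergence on $(0,1]$ follows from (ii). Also $\sup\{k/\hat I_k:\hat I_k>0\}$ is almost surely finite. By Lemma \ref{l1}(b) and (c),
\[
\sup_{t\le\eps}|B_n(t)|\le O_P(n^{-1/2})\max_{k\le k_0}|\hat I_k(\hat\Delta_k-\Delta)|=O_P(\sqrt\eps).
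\]
This extends the convergence to $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We first record some properties of the construction. Call $R_j=3N_j-A_j$ the credit of treatment $j$. Each patient on treatment $j$ adds 3 to it. Each opening creates $\lceil R_j/2\rceil$ places and leaves the credit $\lfloor R_j/2\rfloor$. So $A_j\le3N_j$ at all times. If patient $i$ opens a stage and $J_i=j$, then $m_j=N_j(i)+1$, and $A_j$ becomes $2N_j(i)$.

A stage occupies the same interval, of length $\iota$, for both treatments. All weights are at most $\bar u=\sup_{j,m}\hat\sigma_j^{-2}(m)=O_P(1)$. The weight and the interval of patient $i$ are $\F_{i-1}$-measurable.

\emph{Part} (i). A patient on treatment $j$ ensures that $m_j\ge1$ at the first two openings at or after that patient's assignment. So if $J_i\ne J_{i+1}$, the first stage opened at or after time $i+1$ has $m_1,m_2\ge1$. There are infinitely many such stages, and by (A3) their lengths are bounded away from zero. Hence $V_k\to\infty$.

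Fix $b>0$ and work on $[0,b]$. Write $Y_{j,m}=h(\theta_j)+\xi_{j,m}+r_{j,m}+\tilde r_{j,m}$, where
\[
r_{j,m}=[\nabla h\{\hat\theta_j(m-1)\}-\nabla h(\theta_j)]'(X_{j,m}-\theta_j)
\]
is a martingale difference and $\tilde r_{j,m}$ is a second order Taylor remainder. By Lemma \ref{l1}(a), both $|\tilde r_{j,m}|$ and the conditional variance of $r_{j,m}$ are at most $O_P(1)m^{-3/4}$, uniformly in $m$. Sum over the patients whose intervals start before $b\kappa$, and split the sum at $m=\kappa$. This gives
\[
\sum u_{j,m}m^{-3/4}\le4\bar u\kappa^{1/4}+\kappa^{-3/4}(b\kappa+\bar u)=O_P(\kappa^{1/4}).
\]
This bounds the weighted sums of $\tilde r_{j,m}$ directly, and those of $r_{j,m}$ through Lenglart's inequality. Define $\Xi_j(s)$ as $\kappa^{-1/2}\int_0^{\kappa s}y_j$, but with $\xi_{j,m}$ in place of $Y_{j,m}$. We have shown that
\begin{equation}\label{xi}
\sup_{s\le b}\bigl|\kappa^{-1/2}M(\kappa s)-\sqrt\kappa\Delta s-\Xi_1(s)+\Xi_2(s)\bigr|=o_P(1).
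\end{equation}

Next, each $\Xi_j$ is $C$-tight. To see this, apply Lemma \ref{l2} with the coefficients $\kappa^{-1/2}u_{j,m}$ for those patients on treatment $j$ whose intervals start before $b\kappa$, and zero for all others. Then $\Xi_j$ interpolates the values $W_n(v_k)$ linearly, between nodes at most $\bar u/\kappa$ apart. Between nodes, the increment of $v$ is at most $C\bar u$ times the increment of $s$. So the $C$-tightness of $W_n$ passes to $\Xi_j$.

It remains to identify the finite-dimensional limits. Let $f$ be a step function that vanishes outside $[0,b]$. If $L(i)$ is the interval of patient $i$, then
\[
\int f\,d(\Xi_1-\Xi_2)=\sum_ia_i\xi_i,\qquad a_i=(2T_i-1)\kappa^{-1/2}\int_{L(i)}f(x/\kappa)\,dx.
\]
These coefficients satisfy the conditions of Lemma \ref{l2}. Let $u_j(x)=u_{j,m}$ for $x\in L_{j,m}$. Only a bounded number of intervals contain a jump of $f(\cdot/\kappa)$, so
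\begin{equation}\label{var}
\sum_i\frac{a_i^2}{q_i}=\frac1\kappa\int f(x/\kappa)^2\{\sigma_1^2u_1(x)+\sigma_2^2u_2(x)\}\,dx+O_P(1/\kappa).
\end{equation}
On the interval of a stage, the expression in braces equals
\[
\frac{\sigma_1^2/m_1+\sigma_2^2/m_2}{\hat\sigma_1^2/m_1+\hat\sigma_2^2/m_2}.
\]
By (A3) this is uniformly $O_P(1)$, and it is uniformly $1+o_P(1)$ for stages opened when $N_*>\sqrt\kappa$. The earlier stages together have at most $3\sqrt\kappa$ places for one of the treatments, so their total length is at most $3\bar u\sqrt\kappa$. Therefore (\ref{var}) tends to $\int f^2$ in probability, and Lemma \ref{l2} gives $\sum a_i\xi_i\Rightarrow N(0,\int f^2)$. With the Cram\'er--Wold device and (\ref{xi}), this proves (i).

\emph{Part} (ii). Let $\eta_n$ be as in (\ref{eta}), and let $D=A_1/N_1(n)-A_2/N_2(n)$. An opening at time $i\le n$ replaces $A_j$ by $\lceil\{A_j+3N_j(i)\}/2\rceil$. So it replaces $|D|$ by at most
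\[
|D|/2+3\eta_n+1/\{2N_*(n)\}.
\]
By induction, $|D|\le6\eta_n+1/N_*(n)$ up to time $n$. Hence $m_1/N_1(n)-m_2/N_2(n)=o_P(1)$, uniformly over the stages opened by then.

Fix $\eps$ and let $k_0=[\eps n]$. For a stage opened in $(k_0,n]$, the treatment $j$ that opens it has $m_j/N_j(n)\ge\eps-o_P(1)$. The ratio of $m_1/N_1(n)$ to $m_2/N_2(n)$ therefore tends to one. Uniformly over these stages and $j=1,2$, the weights satisfy
\[
\iota/m_j=\{1+o_P(1)\}I_n/N_j(n)=\{1+o_P(1)\}g_j,\qquad g_j=I_{k_0}/N_j(k_0).
\]
The stages opened by time $k_0$ have at most $3N_j(k_0)$ places for treatment $j$, and their total length is at most $3\bar uN_*(k_0)=O_P(\eps\kappa)$. Put $\tilde u_{j,m}=g_j1\{m>N_j(k_0)\}$. Since $3N_j(k_0)g_j=O_P(\eps\kappa)$, we obtain
\begin{equation}\label{close}
\sum_{m\le N_j(n)}|u_{j,m}-\tilde u_{j,m}|=O_P(\eps\kappa).
\end{equation}
Let $V_{j,k}=\sum_{m\le N_j(k)}u_{j,m}$. Uniformly over $k\le n$, $\sum_{m\le N_j(k)}\tilde u_{j,m}=(I_k-I_{k_0})_++o_P(\kappa)$. Letting $\eps\downarrow0$ in (\ref{close}) gives
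\begin{equation}\label{pos}
\max_{k\le n}|V_{j,k}-I_k|=o_P(\kappa),\qquad j=1,2.
\end{equation}
With Lemma \ref{l1}(c), this is the first claim.

Both sets of weights are predictable and uniformly $O_P(1)$, so (\ref{close}) also bounds the sum of their squared differences. The coefficient $q_i(T_i-p_{k_0})$ in (\ref{lin}) equals $g_1$ on treatment 1 and $-g_2$ on treatment 2. Lenglart's inequality, (\ref{lin}) and (\ref{early}) thus give
\[
\max_{k\le n}\bigl|\Xi_1(V_{1,k}/\kappa)-\Xi_2(V_{2,k}/\kappa)-\kappa^{-1/2}S_k\bigr|=O_P(\sqrt\eps).
\]
The left side does not depend on $\eps$, so it is $o_P(1)$. By (\ref{pos}), the bound $I_n=O_P(\kappa)$ and the $C$-tightness of $\Xi_j$, we may replace each $V_{j,k}$ by $V_k$. The second claim follows from (\ref{xi}) and Lemma \ref{l1}(c).

\emph{Part} (iii). By nondegeneracy, we can choose positive constants $t_1$, $t_0$ and $\gamma$, in this order, so that for large $n$ the event
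\[
N_*(n)\ge3t_1n,\qquad N_*(k_1)\ge2t_0n,\qquad N_*(k_0)\ge\gamma n
\]
has probability as close to one as we wish. Here $k_1=[t_1n/4]$ and $k_0=[t_0n]$. Work on this event. Each treatment receives at least $t_0n$ patients in $(k_0,k_1]$. The size of a group at least doubles between two openings caused by that group, so there are at most $r=2+2\log_2(1/\gamma)$ openings in $(k_0,n]$.

At time $k_1$ we have $A_1+A_2\le3k_1$, so a stage opens at some time $i\in(k_1,3k_1+1]$. An opening reduces $R_j+1$ by at most half. Just before this one, both credits are therefore at least $3\cdot2^{-r}t_0n-1$. By (A3), the length $\iota$ of the stage satisfies $n/\iota=O_P(1)$. After the opening, $A_j\le3i\le3t_1n\le N_j(n)$. So the stage is filled by time $n$, and $V_n\ge\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By approximation in total variation, we may assume that $\Pi$ has a continuously differentiable density $\pi$ with compact support. Constants below are uniform on this support. Statements in probability or in distribution pass from each $P_\theta$ to $P_\Pi$ by dominated convergence.

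Fix $b$ and work on $[0,b]$. Take an integer $\bar m$ of order $\kappa$ such that $N_*(k)\ge\bar m$ implies $I_k\ge2b\kappa$. Let $\bar\tau$ be the first $k$ with $N_*(k)=\bar m$, and choose constants $\bar n$ with $P_\Pi(\bar\tau>\bar n)\to0$. Replace $\tau(s)$ by $\min\{\tau(s),\bar\tau,\bar n\}$. These bounded stopping times do not involve $\theta$. By Lemma \ref{l1}(c), they agree with the original ones with probability tending to one, and uniformly on $[0,b]$,
\[
I_{\tau(s)}/\kappa=s+o_P(1),\qquad \tilde B_n(s)=\kappa^{-1/2}S_{\tau(s)}+o_P(1).
\]
By (\ref{rec}),
\begin{equation}\label{dec}
\frac{S_{\tau(s)}}{\sqrt\kappa}=\frac1{\sqrt\kappa}\sum_{i\le\tau(s)}w_i\xi_i-\Gamma_n(s),\qquad
\Gamma_n(s)=\frac1{\sqrt\kappa}\sum_{2\le i\le\tau(s)}w_i\frac{H_{i-1}}{Q_{i-1}}.
\end{equation}
The first term on the right converges to Brownian motion, by Lemma \ref{l2} and the second formula in (\ref{rec}). We show that the limits of $\Gamma_n$ have finite variation, and that the limits of the left side are martingales.

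\emph{Step 1: variation of the drift.} Up to time $\bar\tau$, exactly $\bar m$ assignments increase $N_*$. At any other time $i$, the treatment not assigned has $N_*(i)$ patients, so $|w_i|\le CN_*(i)/i$. Therefore, for every nonincreasing $f\ge0$,
\begin{equation}\label{count}
\sum_{i\le\bar\tau}|w_i|f(i)\le C\sum_{i\ge1}\min(1,\bar m/i)f(i).
\end{equation}
Let $\phi(i)=\bar m^{1/4}i^{-3/4}$ for $i\le\bar m$, and $\phi(i)=(\bar mi)^{-1/4}$ for $i>\bar m$. Then $i\phi(i)$ increases and $\sum\{i\phi(i)\}^{-2}\le C$. The H\'ajek--R\'enyi inequality for martingales gives $|H_{i-1}|/Q_{i-1}\le O_P(1)\phi(i)$ uniformly in $i\ge2$.

For $\lambda\ge1$, split the sum defining $\Gamma_n$ at $\bar m/\lambda$ and $\lambda\bar m$. On the first range use $|w_i|\le C$. On the last use (\ref{count}) with $f=\min\{\phi,\phi(\lambda\bar m)\}$. On the middle range, where $\sum\phi(i)^2\le C\sqrt\lambda$, use the Cauchy--Schwarz inequality and $w_i^2\le C(I_i-I_{i-1})$. Uniformly over $s<s'\le b$, the variation of $\Gamma_n$ on $[s,s']$ is then at most
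\[
O_P(1)\bigl[\lambda^{-1/4}(1+\log\lambda)+\lambda^{1/4}\{s'-s+o_P(1)\}^{1/2}\bigr],
\]
where the factor $O_P(1)$ does not depend on $\lambda$. So $\Gamma_n$ is $C$-tight and its total variation is $O_P(1)$. It follows that $\tilde B_n$ is $C$-tight. Each of its limits $B$ is a Brownian motion minus a continuous process of finite variation, and so has quadratic variation $s$ on $[0,s]$.

\emph{Step 2: the drift averages out.} Consider the vector field
\[
e(\theta)=\bigl(\Sigma_1\nabla h(\theta_1)/\sigma_1^2,\ \Sigma_2\nabla h(\theta_2)/\sigma_2^2\bigr).
\]
It increases both $h(\theta_1)$ and $h(\theta_2)$ at unit rate, so it is tangent to $\mathcal H$. The design contributes no factor involving $\theta$ to the likelihood on $\F_k$. The gradient of the log-likelihood in $\theta_j$ is thus $\Sigma_j^{-1}\sum_{m\le N_j(k)}(X_{j,m}-\theta_j)$, and its derivative along $e$ is exactly $H_k$.

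Let $F(\theta)$ be $\F_k$-measurable and continuously differentiable in $\theta$, with $F$ and its derivative bounded on compact sets of parameters. Then $\partial_eE_\theta F=E_\theta(\partial_eF+FH_k)$. The divergence theorem on $\mathcal H$ gives
\begin{equation}\label{stein}
E_\Pi(FH_k)=-E_\Pi(\partial_eF)-\int_{\mathcal H}(E_\theta F)\operatorname{div}_{\mathcal H}(\pi e).
\end{equation}
Let $s<s'\le b$, and let $G$, with $|G|\le1$, be a continuous function of finitely many values of $\tilde B_n$ on $[0,s]$. It does not involve $\theta$, because $\Delta$ is constant on $\mathcal H$. Apply (\ref{stein}) with $k=i-1$ and
\[
F=G\,1\{\tau(s)<i\le\tau(s')\}\frac{w_i}{Q_{i-1}},\qquad\text{where}\quad
\frac{w_i}{Q_{i-1}}=\frac{(2T_i-1)N_{3-J_i}(i)}{\sigma_1^2\sigma_2^2Q_iQ_{i-1}}.
\]
The last formula shows that $|\partial_eF|\le C|F|$. Sum over $2\le i\le\bar n$ and use (\ref{count}) with $f(i)=1/i$. We obtain
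\[
\bigl|E_\Pi[G\{\Gamma_n(s')-\Gamma_n(s)\}]\bigr|\le C\kappa^{-1/2}(1+\log\bar m)\to0.
\]
The increment of the martingale in (\ref{dec}) is orthogonal to $G$. By Lemma \ref{l1}(b), $\kappa^{-1/2}S_{\tau(s)}$ is bounded in $L^2(P_\Pi)$, so we may pass to the limit. Every limit $B$ is therefore a continuous martingale in its own filtration, with $B(0)=0$. By Step 1 and L\'evy's characterization, it is a standard Brownian motion.

For the last assertion, let $\Psi$ be a bounded continuous functional on $D[0,\infty)$. Put $\varphi(\theta)=\lim_nE_\theta\Psi(\tilde B_n)$ on the set where this limit exists. We have proved that $\int\varphi\,d\Pi=E\Psi(W)$ for every absolutely continuous $\Pi$ carried by this set. Hence $\varphi=E\Psi(W)$ almost everywhere on it. Letting $\Psi$ range over a countable class that determines probability laws completes the proof.
\end{proof}

\section*{References}
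\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. In \emph{Proc. 35th International Conference on Machine Learning}.

Durrett, R. and Resnick, S. I. (1978). Functional limit theorems for dependent variables. \emph{Ann. Probab.} \textbf{6} 829--846.

Fisher, L. D. (1998). Self-designing clinical trials. \emph{Stat. Med.} \textbf{17} 1551--1562.

Hadad, V., Hirshberg, D. A., Zhan, R., Wager, S. and Athey, S. (2021). Confidence intervals for policy evaluation in adaptive experiments. \emph{Proc. Natl. Acad. Sci. USA} \textbf{118}.

Howard, S. R., Ramdas, A., McAuliffe, J. and Sekhon, J. (2021). Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.} \textbf{49} 1055--1080.

Hu, F. and Rosenberger, W. F. (2006). \emph{The Theory of Response-Adaptive Randomization in Clinical Trials}. Wiley.

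Hu, F. and Zhang, L.-X. (2004). Asymptotic properties of doubly adaptive biased coin designs for multitreatment clinical trials. \emph{Ann. Statist.} \textbf{32} 268--301.

Hu, F., Zhang, L.-X. and He, X. (2009). Efficient randomized-adaptive designs. \emph{Ann. Statist.} \textbf{37} 2543--2560.

Imbens, G., Masoero, L., Rakhlin, A., Richardson, T. S. and Vijaykumar, S. (2026). Demonstration experiments. arXiv:2603.06941.

Jennison, C. and Turnbull, B. W. (2000). \emph{Group Sequential Methods with Applications to Clinical Trials}. Chapman and Hall/CRC.

Jennison, C. and Turnbull, B. W. (2001). Group sequential tests with outcome-dependent treatment assignment. \emph{Sequential Anal.} \textbf{20} 209--234.

Kuang, X. and Wager, S. (2024). Weak signal asymptotics for sequentially randomized experiments. \emph{Management Sci.} \textbf{70}. arXiv:2101.09855.

Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. \emph{Ann. Statist.} \textbf{10} 154--166.

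\L ochowski, R. M. and Mi\l o\'s, P. (2013). On truncated variation, upward truncated variation and downward truncated variation for diffusions. \emph{Stochastic Process. Appl.} \textbf{123} 446--474.

May, C. and Flournoy, N. (2009). Asymptotics in response-adaptive designs generated by a two-color, randomly reinforced urn. \emph{Ann. Statist.} \textbf{37} 1058--1078.

Melfi, V. F. and Page, C. (2000). Estimation after adaptive allocation. \emph{J. Statist. Plann. Inference} \textbf{87} 353--363.

Robbins, H. and Siegmund, D. (1974). Sequential tests involving two populations. \emph{J. Amer. Statist. Assoc.} \textbf{69} 132--139.

Robertson, D. S. and Wason, J. M. S. (2019). Familywise error control in multi-armed response-adaptive trials. \emph{Biometrics} \textbf{75} 885--894.

Thompson, W. R. (1933). On the likelihood that one unknown probability exceeds another in view of the evidence of two samples. \emph{Biometrika} \textbf{25} 285--294.

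van den Akker, R., Werker, B. J. M. and Zhou, B. (2025). Valid post-contextual bandit inference. arXiv:2505.13897, revised October 2026.

Woodroofe, M. (1989). Very weak expansions for sequentially designed experiments: Linear models. \emph{Ann. Statist.} \textbf{17} 1087--1102.

Yang, L., Yan, X. and Jiang, D. (2026). Asymptotic theory and sequential testing for adaptive bandits. arXiv:2602.22768.

Zhang, K. W., Janson, L. and Murphy, S. A. (2020). Inference for batched bandits. In \emph{Advances in Neural Information Processing Systems} \textbf{33}.

Zhang, L.-X. (2026). Efficient doubly adaptive biased coin designs for multiple treatments. arXiv:2607.17176.

Zhu, H. and Hu, F. (2010). Sequential monitoring of response-adaptive randomized clinical trials. \emph{Ann. Statist.} \textbf{38} 2218--2241.

Zhu, H. and Hu, F. (2012). Interim analysis of clinical trials based on urn models. \emph{Canad. J. Statist.} \textbf{40} 550--568.

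\endgroup
\end{document}
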